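\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divergence}{div}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[A Linear Maximum Principle and the Splitting Theorem]{A linear maximum principle and the Lorentzian splitting theorem for the Bakry-Emery-Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of Case's splitting theorem for space-times with nonnegative timelike Bakry-Emery-Ricci curvature, treating the globally hyperbolic and timelike complete cases together. The sum of the two Busemann functions of a line is a supersolution of a linear elliptic operator built from both of their gradients, so Hopf's barrier argument applies to it directly. The one curvature estimate we need also yields the weighted Hawking-Penrose theorem.
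\end{abstract}
\maketitle

\section{Introduction}

On a space-time $(M,g)$ of dimension $n$ with a smooth weight function $f$, the natural replacement for the Ricci curvature is the $m$-Bakry-Emery-Ricci tensor
\[ \Ric_f^m = \Ric + \Hess f - \frac{1}{m}df\otimes df, \qquad 0<m\leq\infty. \]
For $m=\infty$ the last term is absent, and we write $\Ric_f$. The $(m,f)$-timelike convergence condition asks that $\Ric_f^m(v,v)\geq 0$ whenever $v$ is timelike. Case \cite{C} extended two classical theorems to this setting. The terms in the first are recalled in Section \ref{sec_sing}.

\begin{thm}[Singularity Theorem] \label{singularity} Assume that $n\geq 3$, that $M$ is chronological, that the $f$-generic and $(m,f)$-timelike convergence conditions hold, and that $\sup f<\infty$ if $m=\infty$. Then some nonspacelike geodesic is incomplete, provided $M$ contains one of the following:
\begin{itemize}
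\item[(1)] a closed $f$-trapped surface,
\item[(2)] a point whose future \textup{(}or past\textup{)} null geodesics are all $f$-reconverging,
\item[(3)] a compact spacelike hypersurface.
\end{itemize}
\end{thm}

The second is our main subject. As usual, a timelike line is a unit speed timelike geodesic $\gamma\colon\R\to M$ all of whose segments are maximal.

\begin{thm}[Splitting Theorem] \label{splitting} Suppose that the connected space-time $M$
\begin{itemize}
\item[(1)] is globally hyperbolic or timelike geodesically complete,
\item[(2)] admits a timelike line, and
\item[(3)] obeys the $(m,f)$-timelike convergence condition, with $\sup f<\infty$ if $m=\infty$.
\end{itemize}
Then there is a complete Riemannian manifold $(S,h)$ such that $(M,g)$ is isometric to $(\R\times S,-dt^2\oplus h)$ and $f$ does not depend on $t$.
\end{thm}

For constant $f$, Theorem \ref{splitting} is due to Eschenburg \cite{E}, Galloway \cite{G}, and Newman \cite{N}. Their common obstacle is that the Lorentzian Laplacian is not elliptic. Case follows Galloway and Horta \cite{GH}, who restrict the Busemann functions to a maximal hypersurface supplied by an existence theorem of Bartnik; see also \cite{WoW}. Andersson, Galloway, and Howard \cite{AGH} replaced Bartnik's theorem by a maximum principle for rough hypersurfaces.

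The simplest proof we know of is that of Braun, Gigli, McCann, Ohanyan, and S\"amann \cite{B1}, extended to weights in \cite{B2,COO}. It uses the nonlinear $p$-d'Alembertian. Starting from the regularity theory of \cite{GH}, it proves a weak comparison theorem across the cut locus, passes to the limit using almost everywhere convergence of gradients, linearizes, and invokes the strong maximum principle for weak supersolutions with measurable coefficients.

In this paper we show that a linear operator suffices. The Busemann functions $b^\pm$ of the line are limits of functions with smooth upper support functions $\beta^\pm$, whose gradients are unit timelike vectors $-v$ and $w$, and which satisfy
\[ \Hess\beta^+(v,\cdot)=0, \qquad \Hess\beta^-(w,\cdot)=0. \]
Let $\Delta_f=\Delta-\lp\nabla f,\nabla\,\cdot\,\rp$, and consider
\begin{equation} \label{operator} \cL_{v,w}\phi = \Delta_f\phi + 2\Hess\phi(v,w). \end{equation}
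This operator is elliptic when $v$ and $w$ are close, and it agrees with $\Delta_f$ on \emph{both} $\beta^+$ and $\beta^-$. Hence the barrier argument of Calabi \cite{Cal} and Eschenburg and Heintze \cite{EH} applies to $b^++b^-$ with no error terms. When $v=w=\nabla\phi$ and $f$ is constant, \eqref{operator} is the nondivergence form of the operator of \cite{B1} at $p=0$. What we believe to be new is the use of one gradient from each function.

Two further changes make the proof self-contained. The Hopf-Rinow argument replaces the theory of limit curves and co-rays, and all questions of completeness are postponed until a parallel vector field has been found on the whole of $M$. Apart from Rademacher's theorem and mollification, we use only textbook Lorentzian geometry, and no theorem on partial differential equations is quoted.

Section \ref{sec_var} contains the curvature estimate. In Section \ref{sec_sing} we deduce Theorem \ref{singularity} from it. There, like Case, we quote the causal theorem of Hawking and Penrose, so only the weighted part of that proof is shortened. Sections \ref{sec_geo}--\ref{sec_split} prove Theorem \ref{splitting} and do not depend on Section \ref{sec_sing}.

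\section{The Second Variation Formula}
\label{sec_var}

The signature is $(-,+,\dotsc,+)$, and $|\xi|=\sqrt{-\lp\xi,\xi\rp}$ for nonspacelike $\xi$. The distance $d(x,y)$ is the supremum of the lengths of future nonspacelike curves from $x$ to $y$, with $d(x,y)=-\infty$ if there are none. We use the following elementary facts freely; see \cite{BEE,O}.
\begin{itemize}
\item The relation $x\ll y$ is open and equivalent to $d(x,y)>0$, and $d$ is lower semicontinuous at such pairs. If $x\leq y\leq z$, then $d(x,z)\geq d(x,y)+d(y,z)$.
\item In a convex normal neighborhood, $\exp_x^{-1}z$ is smooth in $(x,z)$. If a future nonspacelike curve in the neighborhood joins $x$ to $z\neq x$, then $\exp_x^{-1}z$ is future nonspacelike and the curve has length at most $|\exp_x^{-1}z|$.
\item A maximal nonspacelike curve is an unbroken geodesic, up to parametrization.
\end{itemize}

From now on we assume condition (3) of Theorem \ref{splitting}. By continuity, $\Ric_f^m\geq0$ on null vectors too. Define a continuous function $\mu\geq 0$ by
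\[ \mu=m \quad\text{if } m<\infty, \qquad \mu=2(\sup f-f) \quad\text{if } m=\infty. \]

\begin{defn} Let $c$ be a nonspacelike geodesic. Let $N(c)$ be $(c')^\perp$ if $c$ is timelike and $(c')^\perp/\R c'$ if $c$ is null. This bundle has a positive definite metric and rank $k=n-1$ or $n-2$, and the endomorphism $R=R(\cdot,c')c'$ of $N(c)$ has trace $\Ric(c',c')$. The index form on sections of $N(c)$ is
\[ \cI(X,Y)=\int\bigl(\lp X',Y'\rp-\lp RX,Y\rp\bigr)\,dt. \]
We write $E_1,\dotsc,E_k$ for a parallel orthonormal frame of $N(c)$. \end{defn}

The next estimate is the standard weighted comparison computation; compare \cite{FLZ,WW} and \cite[Section 5]{C}.

\begin{lem} \label{index} If $c\colon[0,T]\to M$ is a nonspacelike geodesic and $\chi(t)=1-t/T$, then
\[ \sum_{i=1}^k\cI(\chi E_i,\chi E_i)\leq\frac{k+\mu(c(0))}{T}-(f\circ c)'(0). \]
\end{lem}

\begin{proof}
Write $f$ for $f\circ c$. Since $-\Ric(c',c')\leq f''-(f')^2/m$, an integration by parts bounds the left side by
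\[ \frac kT-f'(0)+\int_0^T\Bigl(\frac2T\chi f'-\frac1m(\chi f')^2\Bigr)dt. \]
If $m<\infty$, the integrand is at most $m/T^2$. If $m=\infty$, the integral equals $\frac2T\bigl(\frac1T\int_0^Tf\,dt-f(0)\bigr)$. In both cases it is at most $\mu(c(0))/T$.
\end{proof}

\begin{lem} \label{support} Let $\sigma\colon[0,T]\to M$ be a maximal future timelike unit speed geodesic from $x$ to $q$, and let $v=\sigma'(0)$. There is a smooth function $\beta\geq-d(\cdot,q)$ near $x$ such that, at $x$, equality holds and
\[ \nabla\beta=-v,\qquad \Hess\beta(v,\cdot)=0,\qquad \Delta_f\beta\leq\frac{n-1+\mu(x)}{T}. \]
\end{lem}

\begin{proof}
Extend each $\xi\in T_xM$ to a parallel field along $\sigma$. For small $\xi$, the curve $t\mapsto\exp_{\sigma(t)}(\chi(t)\xi(t))$ is timelike and joins $\exp_x\xi$ to $q$. Let $\beta(\exp_x\xi)$ be minus its length. The transversal curves of these variations are geodesics, so the first and second variation formulas give
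\[ d\beta(\xi)=-\lp v,\xi\rp,\qquad \Hess\beta(\xi,\xi)=\cI(\chi\xi^\perp,\chi\xi^\perp), \]
where $\xi^\perp$ is the part of $\xi$ orthogonal to $\sigma'$. Thus $\Hess\beta(v,\cdot)=0$ and $\Delta_f\beta=\sum\cI(\chi E_i,\chi E_i)+(f\circ\sigma)'(0)$. Now apply Lemma \ref{index}.
\end{proof}

\section{Singularity Theorems}
\label{sec_sing}

\begin{defn} The $f$-generic condition holds if
\[ R_f=R+\bigl(\tfrac1k(f\circ c)''+\tfrac1{k^2}((f\circ c)')^2\bigr)\mathrm{Id} \]
is nonzero somewhere on every inextendible nonspacelike geodesic $c$. (The values of the two coefficients will play no role.)

Let $H$ be a point or a spacelike submanifold of codimension two. Along a null geodesic $c$ leaving $H$ orthogonally, let $A$ be the Jacobi tensor on $N(c)$ of the family of all such geodesics. Where $A$ is invertible, put $\theta_f=\tr(A'A^{-1})-(f\circ c)'$. If $H$ is a point, $c$ is $f$-reconverging if $\theta_f(t_1)<0$ for some $t_1>0$. A compact $H$ of codimension two is a closed $f$-trapped surface if $\theta_f(0)<0$ for all future-directed $c$, or for all past-directed $c$. \end{defn}

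The first proposition uses the index form in place of the Raychaudhuri equation, in the spirit of \cite{CE}.

\begin{prop} \label{conjpts} If a complete nonspacelike geodesic $c$ has no conjugate points, then $R\equiv0$ and $f\circ c$ is constant. In particular, $R_f\equiv0$. \end{prop}

\begin{proof}
By Jacobi's criterion, $\cI\geq0$ on piecewise smooth sections of compact support. Let $\chi_T=\max(0,1-|t|/T)$. Lemma \ref{index}, applied to both halves of $c$, gives $\sum\cI(\chi_TE_i,\chi_TE_i)\leq 2(k+\mu(c(0)))/T$. By the Schwarz inequality for $\cI$, every $Y$ of compact support satisfies
\[ -\int\lp RE_i,Y\rp\,dt=\lim_{T\to\infty}\cI(\chi_TE_i,Y)=0. \]
Hence $R\equiv0$. Letting $T\to\infty$ in Lemma \ref{index} now gives $(f\circ c)'\leq0$ at each point and for each orientation of $c$.
\end{proof}

We quote two facts of causality theory. Suppose that $M$ is chronological, $n\geq3$, and every inextendible nonspacelike geodesic has conjugate points. Then $M$ is strongly causal \cite[Proposition 12.39]{BEE}, and there is no nonempty closed achronal set $S$ for which $E^+(S)=J^+(S)\setminus I^+(S)$ is compact (\cite[p.~538]{HP}; see also \cite[Chapter 12]{BEE}).

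\begin{proof}[Proof of Theorem \ref{singularity}]
Suppose $M$ is nonspacelike complete. By Proposition \ref{conjpts}, both facts apply. Let $H$ be the given surface, point, or hypersurface. Reversing time if necessary, we may assume that (1) or (2) refers to the future.

Every point of $E^+(H)\setminus H$ lies on a future null geodesic $c$ normal to $H$, and such a geodesic enters $I^+(H)$ once it passes a focal point \cite[Chapter 10]{O}. In case (3) there are no null normals. In the other cases $\theta_f(t_1)<0$ for some $t_1\geq0$. If $c$ had no focal point after $t_1$, then $B=A'A^{-1}$ would be a symmetric solution of $B'+B^2+R=0$ on $[t_1,\infty)$. For $X$ on $[t_1,t_1+T]$ vanishing at the right endpoint, we would get
\[ \cI(X,X)=\int\lp X'-BX,X'-BX\rp\,dt-\lp BX,X\rp(t_1)\geq-\lp BX,X\rp(t_1). \]
Lemma \ref{index} would then give $\theta_f(t_1)\geq-(k+\mu(c(t_1)))/T$ for all $T$, which is false. So every $c$ enters the open set $I^+(H)$. By compactness, after normalizing the initial vectors, they all do so before a common parameter value. If $Q$ is the compact union of $H$ and these initial segments, then $E^+(H)=Q\setminus I^+(H)$ is compact.

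Finally we make the standard passage to the closed achronal set $S=H\setminus I^+(H)$. By strong causality, $H$ is covered by finitely many achronal pieces, so chains $h_1\gg h_2\gg\dotsb$ in $H$ have bounded length. Hence $H\subset S\cup I^+(S)$. Thus $S\neq\emptyset$ and $E^+(S)=E^+(H)$ is compact, a contradiction.
\end{proof}

\section{Existence of Maximal Geodesics}
\label{sec_geo}

We turn to Theorem \ref{splitting}. Its first hypothesis is used only through the following property.
\begin{itemize}
\item[$(\ast)$] A future timelike geodesic $\sigma\colon[0,T)\to M$ with $T<\infty$ which lies in $I^-(q)$ for some $q$ extends beyond $T$. The same holds with time reversed.
\end{itemize}
This is trivial if $M$ is timelike complete. If $M$ is globally hyperbolic, then $\sigma$ stays in the compact set $J^+(\sigma(0))\cap J^-(q)$, so it has an endpoint by strong causality, and therefore extends.

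A \emph{small ball} is a closed coordinate ball contained in a convex normal neighborhood. Since $d$ need not be continuous, we run the Hopf-Rinow argument with its upper semicontinuous envelope.

\begin{lem} \label{hopfrinow} Fix $q\in M$, and let $u(x)=\limsup_{y\to x}d(y,q)$, where $y=x$ is allowed.
\begin{itemize}
\item[(1)] If $x\ll z$ and $u(z)\geq0$, then $d(x,z)+u(z)\leq d(x,q)$.
\item[(2)] Suppose $u(x)\geq0$ and $x$ is interior to a small ball $B$ with $q\notin B$. Then there is a $z\in\partial B$ such that $\xi=\exp_x^{-1}z$ is future nonspacelike and $u(x)\leq|\xi|+u(z)$.
\item[(3)] If moreover $\xi$ is timelike and $D=d(x,q)\in(0,\infty)$, then the geodesic $\sigma$ with $\sigma'(0)=\xi/|\xi|$ is defined on $[0,D]$ and $\sigma(D)=q$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $u$ is upper semicontinuous, with values in $\{-\infty\}\cup[0,\infty]$.

(1) Choose $z_j\to z$ with $d(z_j,q)\to u(z)$, and pass to the limit in $d(x,z_j)+d(z_j,q)\leq d(x,q)$ by lower semicontinuity.

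(2) Choose $x_j\to x$ and nonspacelike curves from $x_j$ to $q$ whose lengths tend to $u(x)$. If $z_j$ is the first point of the $j$-th curve on $\partial B$, that curve has length at most $|\exp_{x_j}^{-1}z_j|+d(z_j,q)$. Let $z$ be a limit point of the $z_j$.

(3) Let $\cT$ be the set of $t>0$ in the domain of $\sigma$ with $t+u(\sigma(t))\geq D$. It contains $|\xi|$. If $t\in\cT$, then (1) shows that $t\leq D$ and that $\sigma([0,t))\subset I^-(q)$. By $(\ast)$, $\sigma$ is defined at $T=\sup\cT$, and $T\in\cT$ by upper semicontinuity.

Suppose $y=\sigma(T)\neq q$. Applying (2) at $y$ gives a point $z'=\exp_y\eta$ with $\eta\neq0$, and by (1),
\[ D\leq T+u(y)\leq T+|\eta|+u(z')\leq d(x,z')+u(z')\leq D. \]
So the broken geodesic from $x$ through $y$ to $z'$ is maximal, and hence unbroken. Then $z'=\sigma(T+|\eta|)$ and $T<T+|\eta|\in\cT$, which is impossible. Thus $\sigma(T)=q$. Now (1) with $z=q$ gives $u(q)=0$, so $T=D$.
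\end{proof}

Let $\gamma$ be the given line, directed to the future. On $I(\gamma)=I^+(\gamma)\cap I^-(\gamma)$ put
\[ b_r^+(x)=r-d(x,\gamma(r)),\qquad b_r^-(x)=r-d(\gamma(-r),x). \]
By the reverse triangle inequality, for large $r$ these numbers are finite, are nonincreasing in $r$, and have nonnegative sum. So they converge to finite limits $b^\pm(x)$, and
\begin{equation} \label{sum} b^++b^-\geq0. \end{equation}
For $x\leq y$ in $I(\gamma)$, the same inequality gives
\begin{equation} \label{steep} b^+(x)+d(x,y)\leq b^+(y),\qquad b^-(y)+d(x,y)\leq b^-(x). \end{equation}

\begin{defn} A \emph{calibrated line} is an inextendible future timelike unit speed geodesic $\alpha$, contained in $I(\gamma)$, with $b^+(\alpha(t))=t=-b^-(\alpha(t))$ for all $t$ in its domain. It is not required to be complete. \end{defn}

For example, $\gamma$ is a calibrated line. The next proposition is the substitute for the co-ray theory of \cite{E,N,GH}, from which we borrow the idea of cutting a corner at the line.

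\begin{prop} \label{maximizers} Let $p=\alpha(t_0)$ lie on a calibrated line, and let $K$ be a neighborhood of $\alpha'(t_0)$ in the bundle of future unit timelike vectors. For all $x$ in a neighborhood of $p$ and all $r\geq r_0$, with $r_0$ independent of $x$, there are maximal timelike geodesics from $x$ to $\gamma(r)$ and from $\gamma(-r)$ to $x$ whose unit tangents at $x$ lie in $K$. \end{prop}

\begin{proof}
By time symmetry it is enough to find the first geodesic. If the claim fails, there are $x_j\to p$ and $r_j\to\infty$ for which no such geodesic joins $x_j$ to $q_j=\gamma(r_j)$. Fix points $p_\pm=\alpha(t_0\pm\delta)$ with $\delta>0$, and a small ball $B$ around $p$ contained in some $I^-(\gamma(s))$. No closed timelike curve meets $\gamma$, so $q_j\notin B$ for large $j$.

Let $u_j$, $z_j\in\partial B$, and $\xi_j=\exp_{x_j}^{-1}z_j$ be given by Lemma \ref{hopfrinow} for $x_j$ and $q_j$. Along a subsequence, $z_j\to z$ and $\xi_j\to\xi=\exp_p^{-1}z$, a nonzero future nonspacelike vector. For large $j$ we have $p_-\ll z_j$ and $x_j\ll p_+\ll q_j$, so
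\begin{align*}
d(p_-,z_j)+u_j(z_j)&\leq d(p_-,q_j),\\
d(x_j,p_+)+d(p_+,q_j)&\leq|\xi_j|+u_j(z_j).
\end{align*}
All terms are finite, and adding gives
\[ d(p_-,z_j)+d(x_j,p_+)\leq|\xi_j|+b_{r_j}^+(p_+)-b_{r_j}^+(p_-). \]
In the limit, $d(p_-,z)+\delta\leq|\xi|+2\delta$. So the broken geodesic from $p_-$ through $p$ to $z$ is maximal, and $\xi$ is a positive multiple of $\alpha'(t_0)$. For large $j$, then, $\xi_j$ is timelike and $\xi_j/|\xi_j|\in K$. This contradicts Lemma \ref{hopfrinow}(3).
\end{proof}

\section{The Maximum Principle}
\label{sec_max}

Fix a point $p=\alpha(t_0)$ on a calibrated line. We work in a chart on a convex normal neighborhood $U$ of $p$, and $\|\cdot\|$ denotes the Euclidean norm of the chart. Choose $\delta>0$ with $\alpha([t_0-\delta,t_0+\delta])\subset U$. Then choose a compact neighborhood $K$ of $\alpha'(t_0)$ as in Proposition \ref{maximizers}, and an open coordinate ball $W\subset I(\gamma)$ around $p$, so small that the following hold.
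\begin{itemize}
\item[(a)] For $v,w\in K$ with a common base point, the symbol $\lp\zeta,\zeta\rp+2\zeta(v)\zeta(w)$ of $\cL_{v,w}$ is positive definite.
\item[(b)] For $v\in K$, the geodesic $\exp(tv)$, $|t|\leq\delta$, lies in $U$. For $y\in W$, the vectors $\pm\exp_y^{-1}(\exp(\pm\delta v))$ are future timelike, and their lengths $\rho_v^\pm(y)$ are bounded in $C^2(W)$ uniformly in $v$.
\item[(c)] Proposition \ref{maximizers} holds on $W$.
\end{itemize}
Conditions (a) and (b) can be arranged by continuity, since at $v=w=\alpha'(t_0)$ the symbol is Euclidean, and at $y=p$ the vectors in (b) equal $\delta\alpha'(t_0)$.

For $x\in W$, choose geodesics as in (c). Let $v_r(x)\in K$ be the tangent at $x$ of the one ending at $\gamma(r)$, and $w_r(x)\in K$ that of the one starting at $\gamma(-r)$. Both have length at least $r-r_0$, and we take $r>r_0+\delta$.

Put $v=v_r(x)$. Passing through the point $\exp(\delta v)$ shows that $b_r^+(y)\leq b_r^+(x)+\delta-\rho_v^+(y)$ for $y\in W$. Also $\rho_v^+(x)=\delta$, and $\nabla\rho_v^+(x)=v$ by the Gauss lemma. Taylor's formula and time symmetry now give
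\begin{equation} \label{taylor} \begin{aligned}
b_r^+(y)&\leq b_r^+(x)-\lp v_r(x),y-x\rp+C\|y-x\|^2,\\
b_r^-(y)&\leq b_r^-(x)+\lp w_r(x),y-x\rp+C\|y-x\|^2
\end{aligned} \end{equation}
for all $x,y\in W$, where $y-x$ is regarded as a vector at $x$ and $C$ does not depend on $r$. In particular the $b_r^\pm$ are uniformly Lipschitz on $W$, so they converge uniformly to $b^\pm$.

The following lemma is the heart of the proof.

\begin{lem} \label{touch} Let $\lambda^\pm\in\{0,1\}$, let $\phi$ be smooth, and suppose $\lambda^+b^++\lambda^-b^--\phi$ has a local minimum at $x\in W$. Then there are $v,w\in K\cap T_xM$ such that, at $x$,
\[ \nabla\phi=\lambda^-w-\lambda^+v\qquad\text{and}\qquad\cL_{v,w}\phi\leq0. \]
\end{lem}

\begin{proof}
Subtracting $\|\cdot-x\|^4$ from $\phi$, we may assume the minimum is strict. By uniform convergence, $\lambda^+b_r^++\lambda^-b_r^--\phi$ has local minima at points $x_r\to x$. Write $v_r=v_r(x_r)$ and $w_r=w_r(x_r)$. Lemma \ref{support} and its time reverse give smooth functions $\beta^\pm\geq b_r^\pm$ near $x_r$, with equality at $x_r$. There $\nabla\beta^+=-v_r$, $\nabla\beta^-=w_r$, and
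\[ \Hess\beta^+(v_r,w_r)=0=\Hess\beta^-(v_r,w_r). \]
The smooth function $\lambda^+\beta^++\lambda^-\beta^--\phi$ has a local minimum at $x_r$. So at that point $\nabla\phi=\lambda^-w_r-\lambda^+v_r$ and, by (a),
\[ \cL_{v_r,w_r}\phi\leq\cL_{v_r,w_r}(\lambda^+\beta^++\lambda^-\beta^-)=\lambda^+\Delta_f\beta^++\lambda^-\Delta_f\beta^-\leq\frac{2(n-1+\mu(x_r))}{r-r_0}. \]
Let $r\to\infty$ along a sequence for which $v_r$ and $w_r$ converge in $K$.
\end{proof}

\begin{thm} \label{max_principle} The function $\psi=b^++b^-$ vanishes on $W$. \end{thm}

\begin{proof}
This is Hopf's argument. The function $\psi$ is continuous and nonnegative, and $\psi(p)=0$. If $\psi\not\equiv0$, there is a closed coordinate ball $B\subset W$, with center $y$ and radius $s$ say, on which $\psi$ vanishes at exactly one point $x$, and $x\in\partial B$. Let $B'\subset W$ be a closed ball centered at $x$ with $y\notin B'$, and put
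\[ \phi=e^{-a\|\cdot-y\|^2}-e^{-as^2}. \]
As $K$ is compact, the operators $\cL_{v,w}$ with $v,w\in K$ are uniformly elliptic and have bounded coefficients. So for large $a$, all of them satisfy $\cL_{v,w}\phi>0$ on $B'$.

On the compact set $\partial B'\cap B$ we have $\psi>0$, and on the rest of $\partial B'$ we have $\phi<0$. Hence $\psi-\varepsilon\phi>0$ on $\partial B'$ for small $\varepsilon>0$. Since $\psi-\varepsilon\phi$ vanishes at $x$, it has a minimum in the interior of $B'$. This contradicts Lemma \ref{touch} with $\lambda^+=\lambda^-=1$.
\end{proof}

\section{Proof of the Splitting Theorem}
\label{sec_split}

Write $b=b^+$, so that $b^-=-b$ on $W$. We first prove a local statement. As in \cite{B1}, we show that $b$ is $C^{1,1}$ and then use a Bochner formula; here the ordinary one is enough.

\begin{prop} \label{local} The function $b$ is smooth on $W$, and $V=-\nabla b$ is a parallel future unit timelike field with $Vf=0$. For each $x\in W$, the inextendible geodesic with velocity $V(x)$ at time $b(x)$ is a calibrated line. \end{prop}

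\begin{proof}
\emph{Step 1: $V$ is locally Lipschitz.} Let $v$ and $w$ be limit points of $v_r(x)$ and $w_r(x)$ as $r\to\infty$. By \eqref{taylor},
\[ -\lp w,y-x\rp-C\|y-x\|^2\leq b(y)-b(x)\leq-\lp v,y-x\rp+C\|y-x\|^2. \]
Hence $v=w$, and $b$ is differentiable at $x$ with $V(x)=v$. So $V$ is a future unit timelike field, $v_r(x)$ and $w_r(x)$ both converge to $V(x)$, and
\[ \bigl|b(y)-b(x)-db_x(y-x)\bigr|\leq C\|y-x\|^2. \]
Apply this to the pairs $(x,y)$, $(y,z)$, and $(x,z)$, where $\|z-y\|=\|y-x\|$ is small. We get $|(db_y-db_x)(z-y)|\leq6C\|y-x\|^2$, and so $\|db_y-db_x\|\leq6C\|y-x\|$.

\emph{Step 2: $\Delta_fb=0$ almost everywhere.} By Rademacher's theorem, $b$ is twice differentiable at almost every $x$. At such a point, differentiating $\lp\nabla b,\nabla b\rp=-1$ gives $\Hess b(V,\cdot)=0$. Let $P$ be the second order Taylor polynomial of $b$ at $x$. Lemma \ref{touch} applies with $(\lambda^+,\lambda^-)=(1,0)$ and $\phi=P-\varepsilon\|\cdot-x\|^2$. It gives $v=V(x)$, so that $\cL_{v,w}P=\Delta_fb$ at $x$, and therefore $\Delta_fb(x)\leq O(\varepsilon)$. With $(\lambda^+,\lambda^-)=(0,1)$ and $\phi=-P-\varepsilon\|\cdot-x\|^2$, it gives $w=V(x)$ and $-\Delta_fb(x)\leq O(\varepsilon)$. Let $\varepsilon\to0$.

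\emph{Step 3: $V$ is parallel.} Put $\divergence_fX=\divergence X-Xf$. For a smooth vector field $X$, the Ricci identity gives
\[ \tr(\nabla X\circ\nabla X)+\Ric_f(X,X)=\divergence_f(\nabla_XX)-X(\divergence_fX). \]
Integrating against $\eta\in C_c^\infty(W)$ with the measure $d\nu=e^{-f}dvol_g$, we obtain
\[ \int\eta\bigl(\tr(\nabla X\circ\nabla X)+\Ric_f(X,X)\bigr)d\nu=\int\bigl(\divergence_f(\eta X)\divergence_fX-d\eta(\nabla_XX)\bigr)d\nu. \]
Only first derivatives of $X$ occur here, so by mollification the identity holds for $X=V$. Its right side then vanishes, since $\divergence_fV=0$ and $\nabla_VV=0$ almost everywhere by Step 2.

On the left, $\Ric_f(V,V)\geq\Ric_f^m(V,V)\geq0$. The map $\nabla V$ is self-adjoint and annihilates $V$, so it preserves the spacelike space $V^\perp$. Thus $\tr(\nabla V\circ\nabla V)\geq0$, with equality only if $\nabla V=0$. We conclude that $\nabla V=0$ almost everywhere. In coordinates this reads $\partial_iV^j=-\Gamma_{il}^jV^l$, so $V$ is $C^1$, and by induction smooth. Finally $Vf=\divergence V-\divergence_fV=0$.

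\emph{Step 4: the calibrated line.} Let $\sigma$ be the inextendible geodesic with $\sigma'(0)=V(x)$, and let $\sigma_r$ be the chosen maximal geodesic from $x$ to $\gamma(r)$. Take $0\leq s<t$ in the domain of $\sigma$. Since $v_r(x)\to V(x)$, we have $\sigma_r(t)\to\sigma(t)$, so $\sigma(s)\ll\sigma_r(t)\ll\gamma(r)$ for large $r$. Hence $\sigma(s)\in I(\gamma)$ and
\[ b_r^+(\sigma(s))\leq b_r^+(\sigma_r(t))=b_r^+(x)+t. \]
Letting $r\to\infty$ and then $t\to s$ gives $b^+(\sigma(s))\leq b(x)+s$. Also $b^-(\sigma(s))\leq-b(x)-s$ by \eqref{steep}. By \eqref{sum}, both are equalities. For $s\leq0$, argue in the same way with $w_r(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
Let $\Omega\supset\gamma$ be the union of all calibrated lines. By Proposition \ref{local}, $\Omega$ is open and the conclusions of that proposition hold throughout $\Omega$.

\emph{We have $\Omega=M$.} Otherwise there is a smooth curve $c\colon[0,1]\to M$ with $c([0,1))\subset\Omega$ and $c(1)\notin\Omega$. As $V$ is parallel, $V(c(s))$ converges to a future unit timelike vector $v$ at $c(1)$ as $s\to1$. As $(b\circ c)'=-\lp V,c'\rp$ is bounded, $b(c(s))$ converges to a number $t_0$. Let $\alpha$ be the inextendible geodesic with $\alpha'(t_0)=v$. On compact parts of its domain, it is the limit of the calibrated lines $\alpha_s$ with velocity $V(c(s))$ at time $b(c(s))$. So for $t$ in that domain, small $\varepsilon>0$, and $s$ close to $1$,
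\[ \alpha_s(t-\varepsilon)\ll\alpha(t)\ll\alpha_s(t+\varepsilon). \]
Hence $\alpha(t)\in I(\gamma)$, and $b^\pm(\alpha(t))\leq\pm t+\varepsilon$ by \eqref{steep}. Letting $\varepsilon\to0$ and using \eqref{sum}, we see that $\alpha$ is calibrated. So $c(1)\in\Omega$, a contradiction. In particular $M=I(\gamma)$.

\emph{The field $V$ is complete.} Its flow $\Phi_t$ is isometric wherever it is defined, and its integral curves are the geodesics tangent to $V$. One of these is $\gamma$, because $\lp V,\gamma'\rp=-(b\circ\gamma)'=-1$ forces $\gamma'=V$. Given $x\in M$, choose a future timelike segment $\Gamma$ from $x$ to some $\gamma(r)$. Let $T>0$ be the supremum of the times $t$ for which $\Phi_t$ is defined on all of $\Gamma$, and suppose $T<\infty$. For $0\leq t<T$, the curve $\Phi_t(\Gamma)$ is future timelike and ends at $\gamma(r+t)$, so it lies in $I^-(\gamma(r+T))$. By $(\ast)$, the integral curve through each point of $\Gamma$ extends beyond $T$. Since $\Gamma$ is compact and the domain of the flow is open, this contradicts the choice of $T$. Thus $T=\infty$, and negative times are handled by symmetry.

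\emph{The splitting.} Let $S=b^{-1}(0)$, with its induced Riemannian metric $h$. Since $b\circ\Phi_t=b+t$, the map $(t,y)\mapsto\Phi_t(y)$ is a diffeomorphism from $\R\times S$ to $M$. It pulls $g$ back to $-dt^2\oplus h$, because $V$ is a unit Killing field orthogonal to $S$. Since $Vf=0$, the function $f$ does not depend on $t$.

Finally, let $c\colon[0,\ell)\to S$ be a unit speed geodesic with $\ell<\infty$. Then $s\mapsto(2s,c(s))$ is a timelike geodesic in the chronological past of $(4\ell,c(0))$. By $(\ast)$ it extends beyond $\ell$, and hence so does $c$. Therefore $(S,h)$ is complete.
\end{proof}

\section{Examples and Conclusion}

The proof shows that Theorem \ref{splitting} holds with hypothesis (1) replaced by the single condition $(\ast)$. Flat examples show where the remaining assumptions are needed.

\begin{ex} Minkowski space with a point removed contains timelike lines and does not split as in the theorem, so $(\ast)$ cannot be dropped. The slab $(0,1)\times\R^{n-1}$ is globally hyperbolic and contains inextendible maximal timelike geodesics, so the given line must be complete, even though we never assumed this of the other calibrated lines. \end{ex}

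\begin{ex} On Minkowski space, $f=t$ has $\Ric_f=0$ and is not constant in any timelike direction. So the bound on $f$ cannot be dropped when $m=\infty$. It enters our argument only through Lemma \ref{index}. \end{ex}

Case ends \cite{C} by posing a weighted form of Bartnik's cosmological splitting conjecture. The unweighted conjecture has recently been proved by Minguzzi, Ohanyan, and Takahashi \cite{MOT}, who construct a timelike line and then apply the splitting theorem. We do not address the weighted conjecture here; by Theorem \ref{splitting}, it again comes down to the existence of a line.

\begin{thebibliography}{99}

\bibitem{AGH} L. Andersson, G. J. Galloway, and R. Howard, \emph{A strong maximum principle for weak solutions of quasi-linear elliptic equations with applications to Lorentzian and Riemannian geometry}, Comm. Pure Appl. Math. \textbf{51} (1998), 581--624.

\bibitem{BEE} J. K. Beem, P. E. Ehrlich, and K. L. Easley, \emph{Global Lorentzian Geometry}, 2nd ed., Marcel Dekker, 1996.

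\bibitem{B1} M. Braun, N. Gigli, R. J. McCann, A. Ohanyan, and C. S\"amann, \emph{An elliptic proof of the splitting theorems from Lorentzian geometry}, arXiv:2410.12632.

\bibitem{B2} M. Braun, N. Gigli, R. J. McCann, A. Ohanyan, and C. S\"amann, \emph{A Lorentzian splitting theorem for continuously differentiable metrics and weights}, arXiv:2507.06836.

\bibitem{Cal} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{COO} E. Caponio, A. Ohanyan, and S. Ohta, \emph{Splitting theorems for weighted Finsler spacetimes via the $p$-d'Alembertian: beyond the Berwald case}, arXiv:2412.20783.

\bibitem{C} J. S. Case, \emph{Singularity theorems and the Lorentzian splitting theorem for the Bakry-Emery-Ricci tensor}, J. Geom. Phys. \textbf{60} (2010), 477--490; arXiv:0712.1321.

\bibitem{CE} C. Chicone and P. Ehrlich, \emph{Line integration of Ricci curvature and conjugate points in Lorentzian and Riemannian manifolds}, Manuscripta Math. \textbf{31} (1980), 297--316.

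\bibitem{E} J.-H. Eschenburg, \emph{The splitting theorem for space-times with strong energy condition}, J. Differential Geom. \textbf{27} (1988), 477--491.

\bibitem{EH} J.-H. Eschenburg and E. Heintze, \emph{An elementary proof of the Cheeger-Gromoll splitting theorem}, Ann. Global Anal. Geom. \textbf{2} (1984), 141--151.

\bibitem{FLZ} F. Fang, X.-D. Li, and Z. Zhang, \emph{Two generalizations of Cheeger-Gromoll splitting theorem via Bakry-Emery Ricci curvature}, Ann. Inst. Fourier \textbf{59} (2009), 563--573.

\bibitem{G} G. J. Galloway, \emph{The Lorentzian splitting theorem without the completeness assumption}, J. Differential Geom. \textbf{29} (1989), 373--387.

\bibitem{GH} G. J. Galloway and A. Horta, \emph{Regularity of Lorentzian Busemann functions}, Trans. Amer. Math. Soc. \textbf{348} (1996), 2063--2084.

\bibitem{HP} S. W. Hawking and R. Penrose, \emph{The singularities of gravitational collapse and cosmology}, Proc. Roy. Soc. London Ser. A \textbf{314} (1970), 529--548.

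\bibitem{MOT} E. Minguzzi, A. Ohanyan, and K. Takahashi, \emph{Proof of Bartnik's cosmological splitting conjecture}, arXiv:2612.21104.

\bibitem{N} R. P. A. C. Newman, \emph{A proof of the splitting conjecture of S.-T. Yau}, J. Differential Geom. \textbf{31} (1990), 163--184.

\bibitem{O} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983.

\bibitem{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry-Emery Ricci tensor}, J. Differential Geom. \textbf{83} (2009), 377--405.

\bibitem{WoW} E. Woolgar and W. Wylie, \emph{Curvature-dimension bounds for Lorentzian splitting theorems}, arXiv:1707.09058.

\end{thebibliography}

\end{document}
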